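# A short proof of the topological type property for $\mathfrak{sl}_2$ isomonodromic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchal and Orantin proved that the $\hbar$-deformed isomonodromic systems attached to a rational $\mathfrak{sl}_2$ differential system are of topological type. We give a short, self-contained proof that uses no loop equations. The hardest condition is the estimate $W_n=O(\hbar^{n-2})$. We show that it holds for every linear matrix pencil, isomonodromic or not. In this generality it follows by a single induction on $n$.

## 1. Introduction

### Previous results

Bergère and Eynard [BE] attached correlators $W_n$ to a rational system $\hbar\Psi_x=L\Psi$ and proved that they satisfy loop equations. Bergère, Borot and Eynard [BBE] formulated the *topological type* property, under which topological recursion computes the $W_n$. Marchal and Orantin [MO, Theorem 5.1] established this property for $\mathfrak{sl}_2$ isomonodromic systems with arbitrary poles.

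Two methods have been used for the estimate $W_n=O(\hbar^{n-2})$.

The first [BBE] uses an insertion operator, a derivation of a Picard–Vessiot ring that sends $W_n$ to $W_{n+1}$. Iwaki and Marchal [IM] showed that this argument has a gap.

The second was introduced in [IM] and applied to all Painlevé equations by Iwaki, Marchal and Saenz [IMS]. It combines the loop equations with the pole property in a double induction. It was extended to higher rank, under further assumptions, in [BEM] and [BBKN]. The proof in [MO] imports this step from [IMS]. For the other conditions it uses Darboux coordinates, an entrywise recursion for a projector, and explicit parametrizations of the spectral curve. To my knowledge this has remained the simplest route to the theorem.

### What is new

The theorem is that of [MO]. The proof is new and rests on two statements.

1. **The estimate $W_n=O(\hbar^{n-2})$ holds for every time equation that is linear in $x$** up to a scalar factor of degree at most one (Proposition 2). No $x$-equation is needed. The reason is that $W_{n+1}$ is $\hbar$ times an ordinary directional derivative of $W_n$ in the space of such equations. This replaces both the loop equations and the double induction.
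2. **The correlators are determined by the classical limit of the Lax pair** (Proposition 4). This gives parity without Darboux coordinates or a case distinction.

The whole proof is Section 3, and it quotes no result from the literature. Section 4 checks that it covers the systems of [MO] and determines exactly when their formal solutions exist.

Several ingredients are borrowed. The genus zero argument is from [MO]. Identity (5), the shape of the variation $V$, the idea of adjusting its constant term, and the use of transposition for parity come from [BBE]. Locating poles through the time equation is an idea of [BBE, IM]. Loop operators acting on a general potential are familiar from the KdV hierarchy and its relatives [DYZ, J, R].

## 2. The theorem

The time $t$ ranges over a disc. A *series* is a formal power series in $\hbar$ with coefficients holomorphic in $t$. A bar denotes reduction modulo $\hbar$, and subscripts $x,t$ denote derivatives. Statements about poles and growth in $x$ apply to each coefficient of a series.

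A *pencil* is a matrix $P=P_0+xP_1$ with $P_0,P_1$ traceless $2\times2$ matrices independent of $x$. We use two facts about traceless $2\times2$ matrices:

- $XY+YX=\operatorname{Tr}XY$. In particular $X^2=-\det X$ is a scalar.
- Over a field, the traceless matrices commuting with $X\ne0$ are its multiples.

Consider a pair
$$L=N/q,\qquad A=P/\beta,\qquad \hbar(L_t-A_x)=[A,L].\tag{1}$$
Here $N$ is a traceless matrix polynomial of degree at most $r$ in $x$ and $P$ is a pencil, both with series coefficients. The scalar polynomials $q,\beta$ are monic in $x$, holomorphic in $t$ and independent of $\hbar$. We require $\deg\beta\le1$ and $r_0:=r-\deg q\ge-1$.

Call the pair **admissible** if the following hold for every $t$.

- **(H1)** $\bar P\neq0$, and $\bar N$ has degree exactly $r$ and is nonzero at the zeros of $q$.
- **(H2)** $L^2-\bar L^2=p/q$, where $p$ is a polynomial in $x$ of degree at most $r-2$.
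- **(H3)** The scalar $\bar L^2$ is not a square in $\mathbb C(x)$.

Condition (H1) says that the pole orders do not drop at $\hbar=0$. Condition (H2) says that the Casimirs and the moment map do not depend on $\hbar$. Both hold by construction in [MO], as we check in Section 4.

Condition (H3) says that the classical spectral curve $y^2=-\det\bar L$ is irreducible. It is part of the setting of [MO], whose definition of a spectral curve requires at least one branch point.

Let $\Sigma$ be the compact Riemann surface of this curve. Its *branch points* are the zeros of $dx$. If $r_0=-1$ and $x$ is ramified over $\infty$, that point is also counted as a branch point. The remark in Section 3.4 shows that this convention is forced.

Let $\Psi=G\exp(S\sigma_3/\hbar)$ be a local WKB solution of $\hbar\Psi_x=L\Psi$, with $G$ an invertible matrix series, $S$ a scalar series and $\sigma_3=\operatorname{diag}(1,-1)$. Put
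$$M=\Psi\operatorname{diag}(1,0)\Psi^{-1}.$$
Then $\bar M$ projects onto an eigenline of $\bar L(x)$, so $M$ is labelled by a point $z=(x,y)$ of $\Sigma$. Write $M_j=M(z_j)$ and $x_j=x(z_j)$. The correlators are
$$W_1=\hbar^{-1}\operatorname{Tr}(LM)\,dx,\qquad W_n=F_n(M_1,\dots,M_n)\,dx_1\cdots dx_n\quad(n\ge2),$$
where
$$F_n=-\sum_{(i_1\dots i_n)}\frac{\operatorname{Tr}(M_{i_1}\cdots M_{i_n})}{(x_{i_1}-x_{i_2})(x_{i_2}-x_{i_3})\cdots(x_{i_n}-x_{i_1})}.\tag{2}$$
The sum runs over the $(n-1)!$ cyclic orders. Overall signs vary in the literature. Among the topological type conditions they affect only the normalization of $W_2$, and ours is that of [MO, §A.5].

**Theorem.** *Every admissible pair is of topological type. That is, for every $t$:*

1. *$\Sigma$ has genus zero.*
2. *$W_n=\sum_k\hbar^kW_n^{(k)}$, with $k\geq-1$ for $n=1$ and $k\geq0$ otherwise. The $W_n^{(k)}$ are symmetric meromorphic $n$-differentials on $\Sigma$.*
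3. *$W_n(-\hbar)=(-1)^nW_n(\hbar)$.*
4. *Except for $W_1^{(-1)}=y\,dx$ and $W_2^{(0)}$, the $W_n^{(k)}$ have poles only at branch points.*
5. *$W_n=O(\hbar^{n-2})$.*
6. *$W_2^{(0)}$ is the Bergman kernel of $\Sigma$.*

## 3. Proof

### 3.1 The curve

Modulo $\hbar$, equation (1) gives $[\bar P,\bar N]=0$. Hence $\bar N=\alpha\bar P$ with $\alpha\in\mathbb C(x)$, and
$$y=\alpha s/q,\qquad\text{where } s^2=\bar P(x)^2.$$
The polynomial $s^2$ has degree at most two, and by (H3) it is not a square. So $\Sigma$ is a smooth conic, which proves **(1)**.

The discriminant $(\operatorname{Tr}\bar P_0\bar P_1)^2-\operatorname{Tr}\bar P_0^2\operatorname{Tr}\bar P_1^2$ of $s^2$ is nonzero. Thus $\bar P_0,\bar P_1$ span a plane on which the trace form is nondegenerate. In particular $\bar P$ has degree one and vanishes nowhere. By (H1),
$$\alpha\text{ is a polynomial of degree }r-1,\text{ coprime to }q.\tag{3}$$

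### 3.2 The projector

**Lemma 1.** *Let $\mathcal O$ be a commutative $\mathbb C$-algebra with a derivation $\partial$. Let $Q\in\mathfrak{sl}_2(\mathcal O)[[\hbar]]$ satisfy $\bar Q^2=1$, and put $\nabla=\hbar\partial-[Q,\cdot\,]$.*

*(a) If $\nabla X=0$ and $X$ anticommutes with a series whose reduction is $\bar Q$, then $X=0$.*

*(b) There is a unique $R\in\mathfrak{sl}_2(\mathcal O)[[\hbar]]$ with $\nabla R=0$, $R^2=1$ and $\bar R=\bar Q$. Modulo $\hbar^k$, it depends only on $Q$ modulo $\hbar^k$.*

*Proof.* (a) The lowest coefficient of $X$ both commutes and anticommutes with the invertible matrix $\bar Q$, so it is zero.

(b) The difference of two solutions anticommutes with their average, so (a) gives uniqueness.

For existence, start from $R=\bar Q$. Suppose that $R^2=1$ and $\nabla R=\hbar^kE+O(\hbar^{k+1})$ with $k\geq1$. Since $\nabla$ is a derivation, $\nabla(R^2)=0$ shows that $E$ anticommutes with $\bar Q$. Conjugating $R$ by $\exp(-\hbar^kE/4)$ changes $\nabla R$ by
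$$\tfrac14\hbar^k[\bar Q,[E,\bar Q]]=-\hbar^kE\pmod{\hbar^{k+1}}.$$
Iterating constructs $R$ order by order. ∎

Apply the lemma with $Q=P/s$ and $\partial=(\beta/s)\partial_t$, where $x$ is held fixed. Take for $\mathcal O$ the polynomials in $1/s$ and $x/s$ with coefficients holomorphic in $t$. This ring is stable under $\partial$, since it contains $\beta/s$ and $s_t/s=(s^2)_t/(2s^2)$. We obtain a unique $R$ with
$$\hbar\beta R_t=[P,R],\qquad R^2=1,\qquad\bar R=\bar P/s.\tag{4}$$
Its coefficients are polynomials in $1/s$ and $x/s$. So **$R$ is meromorphic on $\Sigma$ and regular wherever $x$ is unramified.** By uniqueness, $R$ is odd in $s$.

By (1), the derivations $\hbar\partial_x-[L,\cdot\,]$ and $\hbar\partial_t-[A,\cdot\,]$ commute. Thus $\hbar R_x-[L,R]$ is killed by $\nabla$ and anticommutes with $R$. Lemma 1(a) gives
$$\hbar R_x=[L,R].$$

In a local frame that diagonalizes $R$, the system is therefore diagonal, and a quadrature gives a WKB solution. Conversely, every WKB solution has $\Psi\sigma_3\Psi^{-1}=R$ on the corresponding sheet, by Lemma 1(b) with $Q=L/y$ and $\partial=y^{-1}\partial_x$. Hence
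$$M=\tfrac12(1+R),$$
which proves **(2)**.

### 3.3 The leading order

Each cyclic order on $\{0,\dots,n\}$ arises exactly once by inserting $0$ between neighbours $i,j$ in a cyclic order on $\{1,\dots,n\}$. In (2), this replaces $M_iM_j$ by $M_iM_0M_j$ and multiplies the term by
$$\frac{x_i-x_j}{(x_i-x_0)(x_0-x_j)}=\frac1{x_0-x_j}-\frac1{x_0-x_i}.$$
Collecting terms gives, for $n\ge2$,
$$F_{n+1}(M_0,\dots,M_n)=\sum_{j=1}^nF_n\Big(M_1,\dots,\frac{[M_0,M_j]}{x_0-x_j},\dots,M_n\Big).\tag{5}$$

Equations (4) and (2) define $F_n$ from the pencil $P$ alone. We can therefore forget $L$ and vary $P$ freely.

**Proposition 2.** *Let $P$ be any pencil with series coefficients, and let $\deg\beta\le1$. Let $x_1,\dots,x_n$ be distinct, $n\geq2$, and let $s_j$ be nonvanishing square roots of $\bar P(x_j)^2$. Define $R_j$ by (4) at $(x_j,s_j)$, and put $M_j=\frac12(1+R_j)$. Then $F_n=O(\hbar^{n-2})$.*

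*Proof.* We use induction on $n$, for all pencils at once. The case $n=2$ is trivial. Assume the claim for $n$ and take points $x_0,\dots,x_n$. Put
$$D=\hbar\beta(x)\partial_t-[P(x),\cdot\,],\qquad V(x)=\frac{R_0}{2(x_0-x)}-\frac{\bar P_1}{2s_0}.$$

The matrix $DV$ is traceless, rational in $x$, and $O(x)$ at infinity. Its only possible finite pole is a simple one at $x_0$, and the residue vanishes by (4). So $DV$ is a pencil. Moreover,
$$\bar V=\frac{\bar P(x_0)-(x_0-x)\bar P_1}{2s_0(x_0-x)}=\frac{\bar P(x)}{2s_0(x_0-x)}$$
commutes with $\bar P(x)$. Hence
$$DV=\hbar B$$
for a pencil $B$ with series coefficients.

Now replace $P$ by $P+\varepsilon B$. By Lemma 1(b), the coefficients of $R_1,\dots,R_n$ are holomorphic in $(t,\varepsilon)$ on a small polydisc. Let a dot denote $\partial_\varepsilon$ at $\varepsilon=0$. At $x=x_j$, differentiating (4) and using the Leibniz rule give
$$D\dot R_j=[B,R_j],\qquad D[V,R_j]=\hbar[B,R_j].$$
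Both $\dot R_j$ and $[V,R_j]$ anticommute with $R_j$, because $R_j^2=1$. Lemma 1(a) therefore gives $\hbar\dot R_j=[V,R_j]$, that is,
$$\hbar\dot M_j=\frac{[M_0,M_j]}{x_0-x_j}-\Big[\frac{\bar P_1}{2s_0},M_j\Big].$$
The last term is a simultaneous infinitesimal conjugation of the $M_j$, so it does not affect $F_n$. By (5),
$$F_{n+1}=\hbar\,\dot F_n.$$
The induction hypothesis applies to $P+\varepsilon B$ for every small $\varepsilon$. Thus $\dot F_n=O(\hbar^{n-2})$, and $F_{n+1}=O(\hbar^{n-1})$. ∎

Since $W_1=O(\hbar^{-1})$ by definition, this proves **(5)**.

### 3.4 The poles and the Bergman kernel

**One point.** Put $w=\operatorname{Tr}(LM)$ and $Z=\frac12R_xR$. Then $\bar w=y$, and $Z$ anticommutes with $R$. Adding $LR+RL=2w$ to $LR-RL=\hbar R_x$ gives the first identity below. Squaring it and using (H2) gives the second:
$$L=wR+\hbar Z,\qquad w^2-y^2=p/q-\hbar^2Z^2.\tag{6}$$
We must show that $(w-y)\,dx$ is regular away from the branch points. There are three kinds of points to consider.

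- *Finite points with $s\ne0$.* Here $R$, $Z$ and $qw$ are regular, which settles the case $q\ne0$. At a zero of $q$ we have $qy=\alpha s\ne0$ by (3). So $w-y=(p-\hbar^2qZ^2)/(qw+qy)$ is regular.

- *Unramified points over $\infty$.* Here $R$ is regular in $1/x$, so $Z=O(x^{-2})$. Also $p/q=O(x^{r_0-2})$, and $y$ has exact order $x^{r_0}$. By (6), $w-y=O(x^{-2})$.

- *A ramified point over $\infty$, with $r_0\ge0$.* Here $y$ has exact order $x^{r_0-1/2}$. We claim that
$$R=O(x^{1/2}),\qquad w-y=O(x^{-3/2}).$$
This holds modulo $\hbar$. Suppose it holds modulo $\hbar^k$. Since $R$ is odd in $s$, the matrix $x^{-1/2}R$ is then regular in $1/x$ modulo $\hbar^k$. To that order, $R_x=R/(2x)+O(x^{-3/2})$, so $Z=O(1/x)$. Modulo $\hbar^{k+1}$, (6) now gives first $w-y=O(x^{-3/2})$ and then $R=(L-\hbar Z)/w=O(x^{1/2})$.

In each case $(w-y)\,dx$ is regular.

**Several points.** Let $n\ge2$. Each term of $W_n$ depends on $z_1$ through
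$$\frac{M_1\,dx_1}{(x_i-x_1)(x_1-x_j)}.$$
This is regular over $\infty$ whenever $M_1=O(x_1^{1/2})$. So, apart from branch points, the only possible poles lie on the loci $x_i=x_j$.

When $x_0=x_j$, we have $M_0=M_j$ or $M_0=1-M_j$, so $[M_0,M_j]=0$. By (5) and symmetry, $W_n$ has no pole on these loci for $n\ge3$.

For $n=2$ we have $F_2=\operatorname{Tr}(M_1M_2)/(x_1-x_2)^2$ and
$$\operatorname{Tr}(M_1M_2)=\tfrac18\operatorname{Tr}\big((R_1+R_2)^2\big)=1-\tfrac18\operatorname{Tr}\big((R_1-R_2)^2\big).$$
The first expression shows that $W_2$ is regular when $x_1=x_2$ on opposite sheets. The second shows that $W_2-dx_1dx_2/(x_1-x_2)^2$ is regular when $x_1=x_2$ on the same sheet. The subtracted term does not depend on $\hbar$, so **(4)** follows.

The leading term $W_2^{(0)}$ is also regular at the branch points. Indeed $\bar R\,dx=\bar P\,dx/s$ is regular at the zeros of $s$, and $\bar R=O(x^{1/2})$ at infinity. Let $z$ be a global coordinate on $\Sigma\simeq\mathbb P^1$. For generic $z_2$, the difference
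$$W_2^{(0)}-\frac{dz_1dz_2}{(z_1-z_2)^2}$$
is a holomorphic differential in $z_1\in\mathbb P^1$, so it vanishes. This proves **(6)**.

*Remark.* Suppose that $r_0=-1$ and $\infty$ is ramified. Then $\bar Z^2\sim1/(16x^2)$, while $p/q=O(x^{-3})$ and $y$ has order $x^{-3/2}$. By (6), $W_1^{(1)}$ has a double pole there. So this point must be counted as a branch point.

### 3.5 Parity

**Lemma 3.** *Fix $t$, and let $\bar N=\alpha\bar P$ be as in Section 3.1.*

*(a) If $X$ is a matrix polynomial and $\operatorname{Tr}(\bar NX)=qp$ with $p$ a polynomial of degree at most $r-2$, then $p=0$.*

*(b) If $B$ is a pencil over $\mathbb C$ with $\operatorname{Tr}(\bar PB)=0$, then $B=[\xi,\bar P]$ for a unique $\xi\in\mathfrak{sl}_2(\mathbb C)$.*

*Proof.* (a) By (3), $\alpha$ divides $p$ and has degree $r-1$.

(b) Since $\bar P_0,\bar P_1$ are independent, $B\mapsto\operatorname{Tr}(\bar PB)$ maps the six-dimensional space of pencils onto the polynomials of degree at most two. Its kernel has dimension three and contains the image of the injective map $\xi\mapsto[\xi,\bar P]$. ∎

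An $SL_2$-valued series $g$, independent of $x$, acts by the gauge transformation
$$N\mapsto gNg^{-1},\qquad P\mapsto gPg^{-1}+\hbar\beta g_tg^{-1}.$$
This preserves admissibility. It conjugates $R$, so it also preserves the correlators.

**Proposition 4.** *Two admissible pairs with the same $q,\beta$ that agree modulo $\hbar$ have the same correlators.*

*Proof.* Suppose that they agree modulo $\hbar^k$, with $k\ge1$. By induction and Lemma 1(b), it suffices to make them agree modulo $\hbar^{k+1}$ by a gauge transformation.

Let $\delta$ denote the coefficient of $\hbar^k$ in the second pair minus that in the first. By (H2) and Lemma 3(a),
$$\delta(L^2)=\operatorname{Tr}(\bar L\,\delta L)=0.$$
Write $\bar L=f\bar A$ with $f\in\mathbb C(x)$. Put $Y=\delta L/f$ and $\lambda=s/\beta$, so that $\operatorname{Tr}(\bar AY)=0$ and $\bar A^2=\lambda^2$.

Applying $\delta$ to (1) gives $[\bar A,\delta L-f\,\delta A]=0$. Hence
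$$\delta A=Y+\gamma\bar A\qquad\text{for some }\gamma\in\mathbb C(x).$$
Multiplying (1) by $L$ and taking the trace gives
$$(L^2)_t=\operatorname{Tr}(LA_x).\tag{7}$$
Apply $\delta$ to (7) and divide by $f$:
$$0=\partial_x\operatorname{Tr}(\bar AY)+\operatorname{Tr}\big(\bar A\,(\gamma\bar A)_x\big)=2\lambda\,(\gamma\lambda)_x.$$
So $\gamma\lambda$ is constant in $x$. Since $\gamma$ is rational in $x$ and $\lambda$ is not, $\gamma=0$.

Therefore $\delta N=\alpha\,\delta P$ and $\operatorname{Tr}(\bar P\,\delta P)=0$. Lemma 3(b) gives
$$\delta P=[\xi,\bar P],\qquad\delta N=[\xi,\bar N],$$
where $\xi$ is holomorphic in $t$ by Cramer's rule. Apply $g=\exp(\hbar^k\xi)$ to the first pair. ∎

Now compare $(L,A)$ with the pair $\big(L(-\hbar)^T,A(-\hbar)^T\big)$. The latter is admissible and has projector $M(-\hbar)^T$. Reversing the cyclic orders in (2) shows that its correlators are $(-1)^nW_n(-\hbar)$. For $n=1$ the sign comes from the factor $\hbar^{-1}$.

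The two classical limits are conjugate. To see this, put $C=[\bar P_0,\bar P_1]$. It is nonzero and orthogonal to the nondegenerate plane spanned by $\bar P_0,\bar P_1$. So it is invertible and anticommutes with $\bar P$. The matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ satisfies $JX^TJ^{-1}=-X$ for every traceless $X$. Hence $g=CJ/\sqrt{\det C}$ conjugates $\bar P^T$ to $\bar P$ and $\bar N^T$ to $\bar N$.

Proposition 4 now gives **(3)**, and the theorem is proved. ∎

## 4. The systems of Marchal and Orantin

### 4.1 They are admissible

We recall the construction of [MO, §§3–4]. Fix points $a_\nu$, orders $r_\nu\ge1$ and $r_0\ge-1$, and a traceless matrix $L_\infty\ne0$. Put $q=\prod_\nu(x-a_\nu)^{r_\nu}$ and $r=r_0+\deg q$. Consider the traceless rational matrices $\Lambda$ whose finite poles are the $a_\nu$, of orders $r_\nu$, and which satisfy $\Lambda=x^{r_0}L_\infty+O(x^{r_0-1})$.

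Fixing the Casimirs and the moment map means fixing certain Laurent coefficients of $\Lambda^2$: those of $(x-a_\nu)^{-i}$ for $i>r_\nu$, and those of $x^i$ at infinity for $i\ge r_0-1$. Equivalently, it fixes $\Lambda^2$ modulo
$$\mathcal H=\{p/q:\deg p\le r-2\}.$$
The reduced phase space is this level set modulo the stabilizer of $L_\infty$. It is represented by a slice transverse to the orbits, with local coordinates $u$.

Choose a pole, and let $K,K'$ be the first two Laurent coefficients of $\Lambda$ there. The three systems of [MO, §4.2] are as follows.

| Chosen pole | $L$ | $A$ |
|---|---|---|
| $a_\nu$, with $r_\nu=1$ | $\Lambda$, with $a_\nu=t$ | $-K/(x-t)+cL_\infty$ |
| $a_\nu$, with $r_\nu\ge2$ | $\Lambda-tK/(x-a_\nu)^2$ | $K/(x-a_\nu)+cL_\infty$ |
| $\infty$, with $r_0\ge2$ | $\Lambda+tK$ | $xK+K'+cL_\infty$ |

The sign in the first row is the one required by (1). The scalar $c(u,t)$ is determined by the requirement that the flow stay on the slice. We omit the times at which the pole structure changes: collisions of poles in the first row, and $t=1$ in the second row when $r_\nu=2$.

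In each row the explicit $t$-derivative of $L$ is $A_x$. So (1) becomes
$$\hbar\,u_t=v(u,t),\tag{8}$$
where $v$ is the vector field $[A,L]$ written in the coordinates $u$. These are the deformed Hamilton equations of [MO, §4.3]. The $\hbar$-dependent system of [MO] is the pair $(L,A)$ evaluated on a series solution of (8), as in [MO, §A.1].

Such a pair has the form (1). It satisfies (H1), because the leading coefficients at the poles are nonzero.

For (H2) we need $L^2$ modulo $\mathcal H$ to be independent of $u$. In the first row this holds because the fixed Laurent coefficients do not involve the position $a_\nu$. In the other two rows,
$$L^2=\Lambda^2+t\operatorname{Tr}(\Lambda A_x)+t^2A_x^2.$$
Modulo $\mathcal H$, the last two terms depend on $\Lambda$ only through $K^2$ and $\operatorname{Tr}KK'$. These are the first two Laurent coefficients of $\Lambda^2$ at the chosen pole, and they are fixed.

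Finally, (H3) is the standing requirement that the classical curve be a spectral curve. **The theorem of Section 2 therefore contains [MO, Theorem 5.1].**

It also covers the Airy and Weber systems, which [MO] treats by citation. If $\Lambda$ is itself a pencil and $\Lambda^2$ is not a square, take $L=A=\Lambda(x+t)$.

### 4.2 Existence of the series solutions

The theorem applies to every series solution of (8) satisfying (H3). For completeness, we determine all of them.

**Proposition 5.** *Equation (8) has a series solution near $t_0$ satisfying (H3) and $\bar u(t_0)=u_0$ if and only if, at $(u_0,t_0)$,*
$$qL=\alpha\Pi,$$
*where $\Pi$ is a pencil, $\Pi^2$ is not a square, and the polynomial $\alpha$ is coprime to $\Pi^2$. The solution is then unique.*

*Proof.* Suppose a solution exists. Section 3.1 gives everything except coprimality. Modulo $\hbar$, equation (7) reads
$$(\alpha s/q)_t=(s/\beta)_x.$$
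At a common zero of $\alpha$ and $s^2$ we would have $q\ne0$ by (3). The left side would then be bounded and the right side unbounded. So there is no common zero.

Conversely, suppose $qL=\alpha\Pi$ as stated. In the first two rows, $K$ and $L_\infty$ are nonzero multiples of $\Pi(a_\nu)$ and $\Pi_1$. In the third row, $xK+K'$ is a multiple of $\Pi$ modulo $\mathbb CL_\infty$. In each case some value of $c$ makes $P=\beta A$ a nonzero multiple of $\Pi$. For this value $[A,L]=0$, so $v(u_0,t_0)=0$. Rescale so that $\Pi=P$ and $N=\alpha P$.

We show that $\partial_uv$ is invertible at $(u_0,t_0)$. Let $\delta$ be a tangent vector in its kernel. Since $\delta(L^2)\in\mathcal H$, Lemma 3(a) gives $\operatorname{Tr}(P\,\delta N)=0$. Since $\delta[P,N]=0$, there is a rational function $\gamma$ with
$$\gamma P=\delta P-\delta N/\alpha,\qquad\text{and hence}\qquad\gamma=\frac{\operatorname{Tr}(P\,\delta P)}{2P^2}.$$
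By the first formula, $\gamma$ is bounded at infinity and has poles only at zeros of $\alpha$. By the second, its finite poles are zeros of $P^2$. So $\gamma$ is constant, and $\delta N/\alpha$ is a pencil.

Lemma 3(b) now gives $\delta N=[\xi,N]$. Since $L_\infty$ is fixed, $\xi$ commutes with it. Thus $\delta$ is tangent to an orbit of the stabilizer, and $\delta=0$ by transversality.

The implicit function theorem gives a unique $\bar u(t)$ through $u_0$ with $v(\bar u(t),t)=0$. Condition (H3) persists near $t_0$, because the discriminant of $s^2$ stays nonzero. For $k\geq1$, the coefficient of $\hbar^k$ in (8) expresses $\partial_uv\cdot u^{(k)}$ through lower coefficients. This determines all the $u^{(k)}$. ∎
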